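\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ml}{\mathcal L}
\newcommand{\E}{\mathbb E}

\title{Large gaps between zeros of quadratic Dedekind\\ zeta-functions via a narrow amplifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bui, Heap and Turnage-Butterbaugh proved that consecutive critical zeros of the Dedekind zeta-function of a quadratic field are infinitely often more than $2.866$ mean spacings apart. Starting from the same twisted moment formula, we give a short proof with the constant $2.87$. There is no polynomial to optimize, and the constant can be checked by hand.
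\end{abstract}

\section{Introduction}

Let $K$ be a fixed quadratic field of discriminant $D$, and let $\chi$ be the associated primitive real character modulo $q=|D|$. The Dedekind zeta-function of $K$ is
\[
\zeta_K(s)=\zeta(s)L(s,\chi).
\]
At height $T$ the mean spacing of its zeros is asymptotic to $\pi/\log T$. Write $\gamma_1\le\gamma_2\le\cdots$ for the positive ordinates of its nontrivial zeros and $t_1\le t_2\le\cdots$ for those of its zeros on the critical line, and put
\[
\lambda_K=\limsup_{n\to\infty}\frac{\gamma_{n+1}-\gamma_n}{\pi/\log(\sqrt{|D|}\,\gamma_n)},
\qquad
\Lambda_K=\limsup_{n\to\infty}\frac{t_{n+1}-t_n}{\pi/\log(\sqrt{|D|}\,t_n)}.
\]
Both are expected to be infinite. Turnage-Butterbaugh \cite{CTB} obtained $\Lambda_K\ge\sqrt6$, and Bui, Heap and Turnage-Butterbaugh \cite{BHT} raised this to $\Lambda_K>2.866$. Our purpose is to give a simpler proof of the latter result. The constant comes out slightly larger.

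\begin{thm}\label{thm:main}
For every quadratic field $K$ we have $\Lambda_K>2.87$. In particular, the Generalized Riemann Hypothesis for $\zeta_K(s)$ implies that $\lambda_K>2.87$.
\end{thm}

\begin{rem}
One deep result is taken as a black box, both in \cite{BHT} and here, and we do not simplify its proof. It is the twisted moment formula of Bettin, Bui, Li and Radziwi{\l}{\l} \cite{BBLR} for an arbitrary Dirichlet polynomial of length $T^{\vt}$, $\vt<1/4$ (Theorem \ref{thm:twist} below). The main theorems in the current text of \cite{BBLR} are stated for the trivial character. We use the version with a character, which is quoted from that work in \cite[Theorem 3]{BHT}. None of the lemmas or propositions of \cite{BHT} is used. With Heap's earlier formula \cite{Heap}, valid for $\vt<1/11$, the same argument gives $\Lambda_K>2.59$.
\end{rem}

As in \cite{BHT}, we follow Hall \cite{Hall} in applying Wirtinger's inequality, and we insert an amplifier, as Bredberg \cite{Bredberg} and Bui and Milinovich \cite{BM} did for $\zeta(s)$. The amplifier of \cite{BHT} runs over all $h\le T^\vt$ with a polynomial weight. Its mean value is computed with six shifts by multiple contour integration. The resulting ratio of seven-dimensional integrals is then optimized numerically over a quartic polynomial and a phase.

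Our amplifier has positive coefficients and is supported on squarefree products of split primes in the narrow range $T^{\vt-\ve}<h\le T^{\vt}$. This has three effects.
\begin{enumerate}
\item After a rotation, the amplifier varies slowly on the scale of a gap. Its derivative drops out, and there is no polynomial or phase to choose.
\item The two secondary terms of the twisted moment vanish identically. With a single shift, the other four combine into a product of two hyperbolic sines.
\item The remaining sum is an integral against a positive measure. Its limit can be read off from one Euler product at real points, so no contours have to be moved.
\end{enumerate}
The bound then depends only on a few moments of beta distributions.

The integral in our Proposition \ref{prop:key} corresponds formally to the non-integral value $r=2/3$ in \cite[Proposition 1]{BHT}. Divisor weights of non-integral order were used in gap problems by Conrey, Ghosh and Gonek \cite{CGG}, and the proof of Lemma \ref{lem:measure} is Karamata's Tauberian argument \cite{Karamata}. For recent work on Hall's method for $\zeta(s)$, see \cite{BHS}.

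\section{A lower bound for $\Lambda_K$}

We begin with the classical inequality behind Hall's method.

\begin{thm}[Wirtinger's inequality]\label{thm:wirtinger}
If $F\in C^1([a,b],\mathbb C)$ vanishes at $a$ and at $b$, then
\[
\int_a^b|F(t)|^2\,dt\le\Big(\frac{b-a}{\pi}\Big)^2\int_a^b|F'(t)|^2\,dt.
\]
\end{thm}

\begin{proof}
Apply \cite[Theorem 257]{HLP} to the real and imaginary parts of $F$.
\end{proof}

Fix $0<\ve<\vt<1/4$. Let $T$ be large, and write $\ml=\log T$ and $y=T^\vt$. Let $\mathcal S$ be the set of squarefree positive integers all of whose prime factors satisfy $\chi(p)=1$. Put
\[
r(h)=\begin{cases}(4/3)^{\omega(h)}&\text{if }h\in\mathcal S,\\ 0&\text{otherwise,}\end{cases}
\]
where $\omega(h)$ is the number of prime factors of $h$, and define
\[
M(s)=\sum_{yT^{-\ve}<h\le y}\frac{r(h)}{h^s},
\qquad
f(t)=(Ty)^{it}\zeta_K(\tfrac12+it)M(\tfrac12+it).
\]
Fix a nonzero, real, smooth function $\phi$ supported in $[1,2]$, and set $\Phi=\phi^2$ and $F(t)=f(t)\phi(t/T)$.

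We may assume that $\Lambda_K$ is finite. Take any $\kappa>\Lambda_K$. For large $T$, the points $t_n$ cut $[T,2T]$ into intervals of length at most $\pi\kappa/\ml$, and $F$ vanishes at both ends of each of them. Adding the inequalities of Theorem \ref{thm:wirtinger} over these intervals gives
\begin{equation}\label{eq:hall}
\int_{\mathbb R}|F(t)|^2\,dt\le\frac{\kappa^2}{\ml^2}\int_{\mathbb R}|F'(t)|^2\,dt.
\end{equation}

\subsection{A smoothed mean value}

Both sides of \eqref{eq:hall} can be recovered from the function
\[
I(z)=(Ty)^{2z}\int_{\mathbb R}(\zeta_KM)(\tfrac12+z+it)\,(\zeta_KM)(\tfrac12+z-it)\,\Phi\Big(\frac tT\Big)\,dt,
\]
which is holomorphic for $|z|<1$. For small real $u$ we have
\[
I(iu)=\int_{\mathbb R}f(t+u)\overline{f(t-u)}\,\Phi\Big(\frac tT\Big)\,dt,
\]
and therefore
\[
I(0)=\int_{\mathbb R}|F|^2\,dt,
\qquad
I''(0)=\int_{\mathbb R}\big(4|f'|^2-(|f|^2)''\big)\Phi\Big(\frac tT\Big)\,dt.
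\]
Integration by parts shows that $\frac14I''(0)$ and $\int|F'|^2\,dt$ are both equal to
\[
\int_{\mathbb R}|f'|^2\,\Phi\Big(\frac tT\Big)\,dt+O\Big(T^{-2}\int_T^{2T}|f|^2\,dt\Big).
\]
The convexity bound for $\zeta_K$ and the trivial bound for $M$ give $f(t)\ll T^{3/4}$ on $[T,2T]$. Hence \eqref{eq:hall} becomes
\begin{equation}\label{eq:hallI}
I(0)\le\frac{\kappa^2}{4\ml^2}\,I''(0)+O(T^{1/2}).
\end{equation}

To describe the size of $I(z)$, equip $[0,\infty)^5$ with the measure
\[
d\mu=x_0^{-1/9}(x_1x_2x_3x_4)^{-1/3}\,dx_0\cdots dx_4 .
\]
Let $\mathcal R$ be the region where both $x_0+x_1+x_2$ and $x_0+x_3+x_4$ lie in $(\vt-\ve,\vt]$, and write
\[
X=1-x_1-x_3,\qquad Y=1-x_2-x_4,\qquad \Delta=2\vt-2x_0-x_1-x_2-x_3-x_4 .
\]
On $\mathcal R$ we have $X,Y>0$ and $0\le\Delta\le2\ve$. The following estimate is proved in Section \ref{sec:proof}.

\begin{prop}\label{prop:key}
There is a constant $C>0$ such that, as $T\to\infty$, uniformly on the circle $|w|=1$,
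\[
\frac{I(w/\ml)}{T\ml^{50/9}}\longrightarrow
C\int_{\mathcal R}e^{w\Delta}\,\frac{\sinh(wX)\sinh(wY)}{w^2}\,d\mu .
\]
\end{prop}

\subsection{Deduction of Theorem \ref{thm:main}}

Both sides in Proposition \ref{prop:key} are holomorphic on $|w|\le1$. By Cauchy's formula, their derivatives at $w=0$ also converge. At $w=0$ the integrand has value $XY$ and second derivative $XY\big(\Delta^2+(X^2+Y^2)/3\big)$. Letting $T\to\infty$ in \eqref{eq:hallI}, we obtain
\begin{equation}\label{eq:limit}
\int_{\mathcal R}XY\,d\mu\le\kappa^2\int_{\mathcal R}XY\Big(\frac{X^2+Y^2}{12}+\ve^2\Big)\,d\mu .
\end{equation}

Substitute $(x_1,x_2)=(\ell v,\ell(1-v))$ and $(x_3,x_4)=(\ell'v',\ell'(1-v'))$, with $0\le v,v'\le1$. Then
\[
d\mu=x_0^{-1/9}(\ell\ell')^{1/3}\big(v(1-v)v'(1-v')\big)^{-1/3}\,dx_0\,d\ell\,d\ell'\,dv\,dv',
\]
and $\ell,\ell'\ge0$ are confined to $(\vt-x_0-\ve,\vt-x_0]$. Divide \eqref{eq:limit} by $\ve^2$ and let $\ve\to0$. By dominated convergence, the effect is to set $\ell=\ell'=\vt-x_0$. If we call this common value $\vt u$, the limiting measure is a positive multiple of
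\[
u^{2/3}(1-u)^{-1/9}\,du\cdot\big(v(1-v)\big)^{-1/3}\,dv\cdot\big(v'(1-v')\big)^{-1/3}\,dv'
\]
on $[0,1]^3$. Normalize it to have mass one, and write $\E$ for the mean. Thus $u,v,v'$ are independent beta variables with parameters $(\frac53,\frac89)$, $(\frac23,\frac23)$, $(\frac23,\frac23)$.

In these variables $X=P-Q$ and $Y=P+Q$, where
\[
P=1-\vt u,\qquad Q=\vt u\,(v+v'-1).
\]
So the limit of \eqref{eq:limit} reads
\[
\E(P^2-Q^2)\le\frac{\kappa^2}{6}\,\E(P^4-Q^4)\le\frac{\kappa^2}{6}\,\E P^4 .
\]
By Euler's beta integral, $v$ and $v'$ have mean $1/2$ and variance $3/28$, so that $\E(v+v'-1)^2=3/14$. Likewise the moments $m_j=\E u^j$ are
\[
m_1=\frac{15}{23},\qquad m_2=\frac{24}{32}\,m_1,\qquad m_3=\frac{33}{41}\,m_2,\qquad m_4=\frac{42}{50}\,m_3 .
\]
Since $\kappa>\Lambda_K$ was arbitrary, it follows that
\[
\Lambda_K^2\ge6\cdot\frac{1-2m_1\vt+\frac{11}{14}m_2\vt^2}{1-4m_1\vt+6m_2\vt^2-4m_3\vt^3+m_4\vt^4}.
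\]
As $\vt\to1/4$, the numerator and the denominator tend to
\[
1-\frac{m_1}{2}+\frac{11m_2}{224}=0.69793\ldots
\qquad\text{and}\qquad
1-m_1+\frac{3m_2}{8}-\frac{m_3}{16}+\frac{m_4}{256}=0.50793\ldots
\]
respectively. Hence
\[
\Lambda_K^2>\frac{6\cdot0.6979}{0.508}>8.24>2.87^2 .
\]
Under the Generalized Riemann Hypothesis $\lambda_K=\Lambda_K$, which gives the second assertion. \qed

\section{Proof of Proposition \ref{prop:key}}\label{sec:proof}

\subsection{A lemma}

Let $\sigma$ denote the sum-of-divisors function. For each tuple of positive integers $(n_0,\ldots,n_4)$ whose product lies in $\mathcal S$, place the mass
\[
\ml^{-32/9}\,\frac{r(n_0)^2}{n_0}\prod_{j=1}^4\frac{r(n_j)}{\sigma(n_j)}
\]
at the point with coordinates $x_j=(\log n_j)/\ml$. Call the resulting measure $\mu_T$.

\begin{lem}\label{lem:measure}
There is a constant $C_1>0$ such that, for every continuous function $H$ on $[0,\infty)^5$,
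\[
\int_{\mathcal R}H\,d\mu_T\longrightarrow C_1\int_{\mathcal R}H\,d\mu\qquad(T\to\infty).
\]
\end{lem}

\begin{proof}
For fixed $s_0,\ldots,s_4>0$, the Laplace transform of $\mu_T$ is
\begin{equation}\label{eq:laplace}
\int e^{-\sum s_jx_j}\,d\mu_T
=\ml^{-32/9}\prod_{\chi(p)=1}\Big(1+\frac{16}{9p}\,p^{-s_0/\ml}+\frac{4}{3(p+1)}\sum_{j=1}^4p^{-s_j/\ml}\Big).
\end{equation}
The logarithm of the factor at $p$ is
\[
\frac{16}{9}\,p^{-1-s_0/\ml}+\frac43\sum_{j=1}^4p^{-1-s_j/\ml}+O(p^{-2}).
\]
The sum over $p$ of the $O$-terms tends, by dominated convergence, to a real constant independent of the $s_j$. Since $\zeta_K(s)$ has a simple pole at $s=1$, the logarithm of its Euler product gives
\[
\sum_{\chi(p)=1}p^{-1-\eta}=\frac12\log\frac1\eta+c_K+o(1)\qquad(\eta\to0^+)
\]
for some real $c_K$. Hence \eqref{eq:laplace} tends to a positive constant times $s_0^{-8/9}(s_1s_2s_3s_4)^{-2/3}$. This is the Laplace transform of $C_1\mu$ for a suitable $C_1>0$.

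Now transport the finite positive measures $e^{-\sum x_j}\,d\mu_T$ to $[0,1]^5$ by the map $x_j\mapsto e^{-x_j}$. Taking the $s_j$ to be positive integers, we see that all their moments converge to those of the image of $C_1e^{-\sum x_j}\,d\mu$. By the Weierstrass approximation theorem the measures converge weakly. The lemma follows, because $\mathcal R$ is bounded and its boundary has $\mu$-measure zero.
\end{proof}

\subsection{The twisted second moment}

For small nonzero $\alpha,\beta$, let $\tau(n)=\sum_{de=n}\chi(e)d^{-\alpha}e^{-\beta}$, and put
\begin{align*}
A(\alpha,\beta)&=\frac{\zeta(1+2\alpha)L(1+2\beta,\chi^2)L(1+\alpha+\beta,\chi)^2}{L(2+2\alpha+2\beta,\chi^2)},\\
B_n(\alpha,\beta)&=\prod_{p^\nu\|n}\frac{\sum_{j\ge0}\tau(p^j)\tau(p^{j+\nu})p^{-j}}{\sum_{j\ge0}\tau(p^j)^2p^{-j}}.
\end{align*}
Here is the formula mentioned in the introduction, with all four shifts equal to $z$.

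\begin{thm}[Bettin, Bui, Li and Radziwi{\l}{\l}; Heap for $\vt<1/11$]\label{thm:twist}
Let $\vt<1/4$. Let $c_h$ be complex numbers supported on the integers $h\le T^\vt$ coprime to $q$, with $c_h\ll_\eta h^\eta$ for every $\eta>0$. Then for some $\delta>0$, uniformly for $|z|=1/\ml$,
\begin{multline*}
\int_{\mathbb R}\zeta_K(\tfrac12+z+it)\zeta_K(\tfrac12+z-it)\sum_{h,k}\frac{c_hc_k}{h^{1/2+it}k^{1/2-it}}\,\Phi\Big(\frac tT\Big)\,dt\\
=\sum_{\alpha,\beta\in\{z,-z\}}A(\alpha,\beta)\sum_{g}\sum_{(a,b)=1}\frac{c_{ga}c_{gb}}{gab}B_{ab}(\alpha,\beta)\\
\times\int_{\mathbb R}\Big(\frac t{2\pi}\Big)^{\alpha-z}\Big(\frac{qt}{2\pi}\Big)^{\beta-z}\Phi\Big(\frac tT\Big)\,dt+O(T^{1-\delta}).
\end{multline*}
\end{thm}

We have written the main terms as Euler products, as in \cite[Theorem 1]{Heap} and \cite[Theorem 1.1]{BBLR}. In \cite[Theorem 3]{BHT} they appear as smoothly truncated sums; the two forms agree up to the error term, by \cite[Proposition 1]{Heap} (compare \cite[Section 2.5]{BBLR}). For general coefficients the formula has two more main terms. These vanish unless $q\mid h$ or $q\mid k$, and so do not occur here.

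\subsection{The main term}

Let $z=w/\ml$ with $|w|=1$. Take $c_h=r(h)(y/h)^z$ for $yT^{-\ve}<h\le y$, and $c_h=0$ otherwise. The left-hand side in Theorem \ref{thm:twist} is then $T^{-2z}I(z)$, and on the right only terms with $gab\in\mathcal S$ survive. All the $o(1)$ terms below are uniform in $w,g,a,b$.

Since $L(1,\chi)$ is real and nonzero, there is a constant $C_0>0$ such that
\begin{equation}\label{eq:A}
T^{2z}A(\alpha,\beta)\int_{\mathbb R}\Big(\frac t{2\pi}\Big)^{\alpha-z}\Big(\frac{qt}{2\pi}\Big)^{\beta-z}\Phi\Big(\frac tT\Big)\,dt
=\big(C_0+o(1)\big)\frac{T^{1+\alpha+\beta}}{4\alpha\beta}.
\end{equation}

Next let $\chi(p)=1$. With the convention $\tau(p^{-1})=0$, we have
\[
\tau(p^{j+1})=(p^{-\alpha}+p^{-\beta})\tau(p^j)-p^{-\alpha-\beta}\tau(p^{j-1})\qquad(j\ge0).
\]
Multiplying by $\tau(p^j)p^{-j}$ and summing over $j$ gives
\[
B_p(\alpha,\beta)=\frac{p^{-\alpha}+p^{-\beta}}{1+p^{-1-\alpha-\beta}}.
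\]
For $p\le T$ the denominator is $(1+1/p)\big(1+O(\log p/(p\ml))\big)$. Since $ab\le T$, we have $\sum_{p\mid ab}(\log p)/p\ll\log\ml$, as one sees by splitting the sum at $p=\ml$. Therefore
\begin{equation}\label{eq:B}
\frac{B_{ab}(\alpha,\beta)}{ab}=\frac{1+o(1)}{\sigma(ab)}\sum_{n_1n_2=a}\ \sum_{n_3n_4=b}(n_1n_3)^{-\alpha}(n_2n_4)^{-\beta}.
\end{equation}

Insert \eqref{eq:A} and \eqref{eq:B} into Theorem \ref{thm:twist}, and write $n_0=g$ and $x_j=(\log n_j)/\ml$. The size conditions on $ga$ and $gb$ say exactly that $(x_0,\ldots,x_4)\in\mathcal R$. Moreover,
\[
c_{ga}c_{gb}=e^{w\Delta}\,r(n_0)^2\prod_{j=1}^4r(n_j),
\qquad \frac{T}{n_1n_3}=T^X,\qquad \frac{T}{n_2n_4}=T^Y .
\]
It follows that
\[
I(z)=C_0T\ml^{32/9}\int_{\mathcal R}e^{w\Delta}\sum_{\alpha,\beta\in\{z,-z\}}\big(1+o(1)\big)\frac{T^{\alpha X}}{2\alpha}\,\frac{T^{\beta Y}}{2\beta}\,d\mu_T+O(T^{1-\delta}).
\]
Each of the four summands is $O(\ml^2)$ on $\mathcal R$, and $\mu_T(\mathcal R)=O(1)$ by Lemma \ref{lem:measure}. Summing over $\alpha$ and $\beta$, we find that
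\[
\frac{I(w/\ml)}{T\ml^{50/9}}=C_0\int_{\mathcal R}e^{w\Delta}\,\frac{\sinh(wX)\sinh(wY)}{w^2}\,d\mu_T+o(1).
\]
Lemma \ref{lem:measure} now gives the required limit for each $w$, with $C=C_0C_1$. The convergence is uniform on $|w|=1$, because the integrand is Lipschitz in $w$ uniformly on $\mathcal R$. This proves Proposition \ref{prop:key}. \qed

\end{document}
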